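\documentclass[a4paper]{article}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{bm}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{example}[definition]{Example}
\newtheorem{notation}[definition]{Notation}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\Her}{Her}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\tr}{tr}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}

\title{Cameron-Liebler sets of Hermitian forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
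\begin{document}
\maketitle

\begin{abstract}
We study the Cameron-Liebler sets, or Boolean degree $1$ functions, of the Hermitian forms graph $\Her(n,q)$. We show that membership of such a set is decided by the restriction of the form to one subspace, whose dimension is bounded explicitly and independently of $n$. This reduces the classification to a finite problem for every $q$. For $q\leq 4$ we give the complete list.
\end{abstract}

\textbf{Keywords}: Cameron-Liebler set, Hermitian forms graph, hemisystem.
\par
\textbf{MSC 2020 codes}: 05B25, 05E30, 51E20, 51A50.

\section{Introduction}
The line classes that carry the names of Cameron and Liebler go back to their work \cite{CL} on collineation groups with equally many orbits on points and on lines. Their characteristic vectors are the $(0,1)$-vectors in the span of the point-pencils. Analogues have since been studied for $k$-spaces in $\PG(n,q)$ \cite{BDD} and for generators of polar spaces \cite{CLpol}.

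Filmus and Ihringer \cite{FI} proposed to classify these objects, under the name Boolean degree $1$ functions, in the classical association schemes. For the Hamming and Johnson graphs all examples are trivial, see \cite{FI}. For the Grassmann graphs over a fixed field, Ihringer \cite{Ihr} proved the same in large dimension, and a structure theorem for higher degree was obtained in \cite{FI2}.

The Hermitian forms graphs $\Her(n,q)$ are another of the families named in \cite{FI}, where a divisibility condition is given for them. For $n=2$, their Cameron-Liebler sets are the negative intriguing sets that Bamberg, De Clerck and Durante \cite{BCD} studied in the generalized quadrangle $Q^-(5,q)$ minus the perp of a point. There, hemisystems give non-trivial examples, and hemisystems exist for all odd $q$ \cite{CP}. To our knowledge, no classification result is known for general $n$.

An example for $n=2$ can be lifted to every larger $n$. So, in contrast with the Grassmann graphs, non-trivial examples persist in large dimension, and the question is whether new ones keep appearing as $n$ grows. We show that they do not.

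Section \ref{sec2} contains equivalent definitions. In Section \ref{sec3} we give examples, and we show that every subspace induces a two-valued function. In the last section we deduce the following classification result, where $p$ is the characteristic: every Cameron-Liebler set in $\Her(n,q)$ is lifted from $\Her(d,q)$, with
\[
d<1+2\log_3 q \quad\text{if $q$ is even},\qquad d<2(p+2)\log_3 q\quad\text{if $q$ is odd},
\]
and with $d\leq p+1$ if $q$ is prime. We also show that a non-trivial example contains more than one third and less than two thirds of all forms, and we determine all examples for $q\in\{2,3,4\}$ and all $n$. For $q\geq5$ we do not list the examples of bounded dimension.

\section{The characterization theorem}\label{sec2}
Throughout, $q=p^e$ with $p$ prime, and $V$ is the space of column vectors of length $n$ over $\F_{q^2}$. All dimensions are vector dimensions; \emph{points} and \emph{lines} are the subspaces of dimension $1$ and $2$. We write $A^*$ for the conjugate transpose of $A$, and $\cH$ for the additive group of the $q^{n^2}$ Hermitian $(n\times n)$-matrices. The graph $\Her(n,q)$ has vertex set $\cH$, two matrices being adjacent if their difference has rank $1$.

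We identify $A\in\cH$ with the form $(u,v)\mapsto u^*Av$. We write $A|_U$ for its restriction to a subspace $U$, and we put $A[v]=v^*Av\in\F_q$. A \emph{point-pencil} is a set $\{A\in \cH\mid A[v]=t\}$ with $v\neq0$ and $t\in\F_q$. Let $M$ be the matrix whose rows are the characteristic vectors of the point-pencils, and let $\bm j$ be the all-one vector. Vectors indexed by $\cH$ are also regarded as functions on $\cH$.

Fix a non-trivial additive character $\psi$ of $\F_q$. The characters of $\cH$ are the functions $\psi_X(A)=\psi(\tr(XA))$, $X\in\cH$. Let $V_j$ be the span of the $\psi_X$ with $X$ of rank $j$. The column space of $X$ is denoted by $\col(X)$.

\begin{lemma}[{\cite[Section 9.5]{BCN}}]\label{eigen}
The eigenspaces of $\Her(n,q)$ are $V_0,\dots,V_n$, and the eigenvalue on $V_j$ is $\theta_j=\frac{(-q)^{2n-j}-1}{q+1}$.
\end{lemma}

The Hermitian matrices of rank $1$ are the matrices $vv^*$ with $v\neq 0$, and $\psi_{vv^*}(A)=\psi(A[v])$. If $u$ and $v$ are linearly independent, then
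\begin{equation}\label{ranktwo}
\col(uu^*+vv^*)=\langle u,v\rangle,
\end{equation}
since this matrix equals $BB^*$, where $B=(u\ v)$ has rank $2$.

For a function $F$ on $\cH$ and a subspace $U$, let $(E_UF)(A)$ be the average of $F(A')$ over all $A'$ with $A'|_U=A|_U$. Note that $E_UF=F$ if and only if $F(A)$ only depends on $A|_U$.

\begin{lemma}\label{average}
Let $X\in\cH$, let $U$ be a subspace and let $\varphi$ be a row vector.
\begin{enumerate}
\item $E_U\psi_X=\psi_X$ if $\col(X)\subseteq U$, and $E_U\psi_X=0$ otherwise.
\item $\frac1q\sum_{t\in\F_q}\psi_X(A+t\varphi^*\varphi)$ equals $\psi_X(A)$ if $\varphi X\varphi^*=0$, and $0$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
In both cases a character is averaged over the cosets of a subgroup. It is unchanged if it is trivial on the subgroup, and it becomes $0$ otherwise. For the first statement, change the basis so that $U$ is spanned by the first $j$ basis vectors. The subgroup consists of the matrices whose upper left $(j\times j)$-block is zero. Then $\psi_X$ is trivial on it if and only if $X$ is zero outside this block, that is, $\col(X)\subseteq U$. For the second statement, use $\tr(X\varphi^*\varphi)=\varphi X\varphi^*$.
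\end{proof}

The first four properties below are the usual ones, compare \cite[Theorem 2.9]{BDD}. The fifth one will give the link with hemisystems.

\begin{theorem}\label{theodef}
Let $\cL\subseteq\cH$ have characteristic vector $\chi$ and size $xq^{n^2-1}$. The following are equivalent.
\begin{enumerate}
\item $\chi\in\im(M^T)$.
\item $\chi\in\ker(M)^\perp$.
\item $\chi\in V_0\perp V_1$.
\item Every $A\in\cH$ has $xq^{2n-2}+\theta_1\chi(A)$ neighbours in $\cL$.
\item For every row vector $\varphi\neq0$, the number of $t\in\F_q$ with $A+t\varphi^*\varphi\in\cL$ only depends on the restriction of $A$ to $\ker\varphi$.
\end{enumerate}
\end{theorem}
\begin{proof}
We compare property $1$ with property $2$, and all others with property $3$.
\begin{itemize}
\item $1\Leftrightarrow2$: The row space of a real matrix is the orthogonal complement of its kernel.
\item $1\Leftrightarrow3$: The point-pencils belonging to a point $P$ span the functions of $A|_P$. By Lemma \ref{average}(1), these are spanned by the $\psi_X$ with $\col(X)\subseteq P$. Hence $\im(M^T)=V_0\perp V_1$.
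\item $3\Leftrightarrow4$: The projection of $\chi$ on $V_0$ is $\frac xq\bm j$. As $\theta_0-\theta_1=q^{2n-1}$, property $4$ says that the adjacency matrix multiplies $\chi-\frac xq\bm j$ by $\theta_1$. Now use Lemma \ref{eigen}.
\item $3\Leftrightarrow5$: By Lemma \ref{average}, property $5$ says that for every $\psi_X$ occurring in $\chi$ and every $\varphi$, the equality $\varphi X\varphi^*=0$ implies $\varphi X=0$. This implication holds if $X$ has rank at most $1$. It fails for larger rank, since a non-degenerate Hermitian space of dimension at least $2$ has a non-zero isotropic vector. \qedhere
\end{itemize}
\end{proof}

\begin{definition}
A set $\cL$ with the properties of Theorem \ref{theodef} is a \emph{Cameron-Liebler set} in $\Her(n,q)$ with \emph{parameter} $x$.
\end{definition}

The ordering $V_0,V_1,\dots,V_n$ is $Q$-polynomial, so by property $3$ these sets are the Boolean degree $1$ functions in the sense of \cite[Section 2.2]{FI}. We have $0\leq x\leq q$, and $x$ need not be an integer.

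\section{Properties of Cameron-Liebler sets in \texorpdfstring{$\Her(n,q)$}{Her(n,q)}}\label{sec3}

\begin{notation}\label{notf}
For a Cameron-Liebler set $\cL$ we put $f=2\chi-\bm j$, so that $f$ has values $\pm1$. We write
\[
f=\mu+\sum_P g_P,\qquad \mu=\frac{2x}{q}-1,
\]
where $P$ runs over the points and $g_P$ is a linear combination of the $\psi_X$ with $\col(X)=P$. So $g_P$ is a real function of $A|_P$ with mean $0$. The mean of $g_P^2$ is denoted by $w_P$. The \emph{support} of $\cL$ is the set of points $P$ with $w_P>0$. Its span $D$ is the \emph{core} of $\cL$, and $d=\dim D$ is the \emph{core dimension}.
\end{notation}

If $\cL'$ is a set of Hermitian forms on a subspace $U$, then we call $\{A\in\cH\mid A|_U\in\cL'\}$ the \emph{lift} of $\cL'$. The following lemma is immediate from the decomposition above.

\begin{lemma}\label{lift}
The lift of a Cameron-Liebler set is a Cameron-Liebler set with the same parameter and support. Every Cameron-Liebler set is the lift of a Cameron-Liebler set of forms on its core.
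\end{lemma}

\begin{example}
For $v\neq0$ and $T\subseteq\F_q$, the set $\{A\mid A[v]\in T\}$ is a Cameron-Liebler set with parameter $|T|$. These are the sets with $d\leq1$, and we call them \emph{trivial}.
\end{example}

\begin{example}\label{exeven}
Let $q$ be even. Take vectors $v_1,\dots,v_4$ spanning four distinct points, with $\sum_i v_iv_i^*=0$, and signs $\varepsilon_1,\dots,\varepsilon_4$ with product $-1$. The four signs $\varepsilon_i\psi(A[v_i])$ always have product $-1$, so
\[
f(A)=\frac12\sum_{i=1}^4\varepsilon_i\psi(A[v_i])
\]
has values $\pm1$. This gives a Cameron-Liebler set with $x=q/2$ and, by \eqref{ranktwo}, with $d=2$. For $q\geq4$ one can take the vectors $(1,t,0,\dots,0)^T$, with $t$ in an additive subgroup of $\F_q$ of order $4$.
\end{example}

Examples for odd $q$ are given in Lemma \ref{hemi}. In the next lemmas, $\cL$ is any Cameron-Liebler set. For a subspace $U$ we define the function $f_U$ and the number $r_U\geq0$ by
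\[
f_U=E_Uf=\mu+\sum_{P\subseteq U}g_P,\qquad r_U^2=\mu^2+\sum_{P\subseteq U}w_P.
\]
Then $r_0=|\mu|$, and $r_V=1$ since the $g_P$ are orthogonal. If $U\subset W$, then every point of $W$ outside $U$ lies in exactly one subspace $Y$ with $U\subset Y\subseteq W$ and $\dim Y=\dim U+1$. Summing over these $Y$, we find
\begin{equation}\label{pencil}
\sum_Y(f_Y-f_U)=f_W-f_U,\qquad \sum_Y(r_Y^2-r_U^2)=r_W^2-r_U^2.
\end{equation}

All our results rest on the following lemma.

\begin{lemma}\label{twovalued}
For every subspace $U$, the function $f_U$ only takes the values $\pm r_U$.
\end{lemma}
\begin{proof}
We apply $E_U$ to the identity
\[
1=f^2=\mu^2+\sum_P\left(2\mu g_P+g_P^2\right)+\sum_{P\neq P'}g_Pg_{P'}
\]
and use Lemma \ref{average}(1). Terms that only involve points of $U$ are unchanged. If $P\not\subseteq U$, then $2\mu g_P+g_P^2$, being a function of $A|_P$, is mapped to its mean $w_P$. By \eqref{ranktwo}, all characters in $g_Pg_{P'}$ have column space $P+P'$, so this product is mapped to $0$ unless both points are in $U$. Hence $1=f_U^2+\sum_{P\not\subseteq U}w_P$, and so $f_U^2=r_U^2$.
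\end{proof}

\begin{lemma}\label{ratio}
Let $U$ be a hyperplane of a subspace $W$, say $U=W\cap\ker\varphi$. Then
\begin{equation}\label{clique}
\sum_{t\in\F_q}f_W(A+t\varphi^*\varphi)=qf_U(A).
\end{equation}
Consequently, $r_U=\frac mq r_W$ for an integer $m$ with $0\leq m\leq q$ and $m\equiv q\pmod2$.
\end{lemma}
\begin{proof}
Equation \eqref{clique} follows from Lemma \ref{average}(2) with $X=vv^*$, $v\in W$. By Lemma \ref{twovalued}, its left hand side is a sum of $q$ terms $\pm r_W$.
\end{proof}

In particular, all $r_U$ are rational, and they are all positive if $q$ is odd.

\begin{lemma}\label{smallhyp}
If $U$ is a proper subspace of $W$, then there is a hyperplane $H$ of $W$ through $U$ with $r_H^2\leq r_U^2+q^{-2}(r_W^2-r_U^2)$.
\end{lemma}
\begin{proof}
Put $j=\dim W-\dim U$. A point of $W$ outside $U$ lies in a fraction $\frac{q^{2j-2}-1}{q^{2j}-1}<q^{-2}$ of these hyperplanes. So the inequality holds for the average of $r_H^2$.
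\end{proof}

\begin{lemma}\label{gap}
Let $U\subset W$ with $\dim W=\dim U+2$. If $r_Y>r_U$ for at least two subspaces $Y$ strictly between $U$ and $W$, then $r_U<\frac13r_W$.
\end{lemma}
\begin{proof}
Put $a=r_U$ and $b=r_W$. As $b>0$, we may assume that $a>0$. Let $I$ be the set of intermediate subspaces $Y$ with $r_Y>a$. By \eqref{pencil} and $|I|\geq2$ we have $a<r_Y<b$ for $Y\in I$. Hence
\[
T=\sum_{Y\in I}(r_Y-a)=\sum_{Y\in I}\frac{r_Y^2-a^2}{r_Y+a}\qquad\text{satisfies}\qquad b-a<T<\frac{b^2-a^2}{2a}.
\]
The mean of $f_Uf_W$ is $a^2>0$. So, after replacing $f$ by $-f$ if necessary, there is an $A$ with $f_U(A)=a$ and $f_W(A)=b$. Let $I^-$ be the set of $Y\in I$ with $f_Y(A)=-r_Y$. For an intermediate subspace $Y\notin I$ we have $f_Y=f_U$, so \eqref{pencil} and Lemma \ref{twovalued} give
\[
T-2\sum_{Y\in I^-}r_Y=b-a.
\]
Since $T>b-a$, the set $I^-$ is not empty. It follows that $2a<T-(b-a)<\frac{(b-a)^2}{2a}$, so $2a<b-a$.
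\end{proof}

We end this section with the case in which the ratios in Lemma \ref{ratio} equal $1/q$. Let $q$ be odd. A \emph{hemisystem} of the Hermitian polar space $H(2k-1,q^2)$ is a set of generators that contains half of the $q+1$ generators through each totally isotropic subspace of dimension $k-1$, see \cite{Segre,Vanhove,BLL}.

Put $C=\F_{q^2}^k$. We describe $H(2k-1,q^2)$ on $C\oplus C$ by the skew-Hermitian form $u^*v'-v^*u'$ in $(u,v)$ and $(u',v')$. The generators are the spaces
\[
G(Y,B)=\{(u,v)\mid u\in Y,\ y^*v=B(y,u)\text{ for all }y\in Y\},
\]
with $Y$ a subspace of $C$ and $B$ a Hermitian form on $Y$. The totally isotropic subspaces of dimension $k-1$ are the spaces
\[
\{(u,v)\mid u\in Y,\ z^*v=B(z,u)\text{ for all }z\in Z\},
\]
with $B$ a Hermitian form on a subspace $Z$, and $Y=Z\cap\ker\varphi$ a hyperplane of $Z$. Here $Y$ is the projection on the first summand, and $0\oplus Z^\perp$ is the intersection with the second summand. The generators through this subspace are $G(Y,B|_Y)$ and the $q$ spaces $G(Z,B+t\varphi^*\varphi)$. Put $\varepsilon_Y(B)=1$ if $G(Y,B)$ belongs to a given set of generators, and $\varepsilon_Y(B)=-1$ otherwise. Then this set is a hemisystem if and only if
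\begin{equation}\label{hemieq}
\varepsilon_Y(B|_Y)+\sum_{t\in\F_q}\varepsilon_Z(B+t\varphi^*\varphi)=0
\end{equation}
for all such $Y$, $Z$ and $B$. We call $\{B\mid\varepsilon_C(B)=1\}$ the \emph{affine part} of the hemisystem. For $k=2$, the next lemma should be compared with \cite[Section 5]{BCD}.

\begin{lemma}\label{hemi}
Let $q$ be odd and $k\geq1$.
\begin{enumerate}
\item The affine part of a hemisystem of $H(2k-1,q^2)$ is a Cameron-Liebler set in $\Her(k,q)$, with $r_Y=q^{\dim Y-k}$ for all $Y$. Its core dimension is $k$.
\item If $\cL$ is a Cameron-Liebler set in $\Her(n,q)$ with $r_U=q^{-k}$ for a subspace $U$ of codimension $k$, then $H(2k-1,q^2)$ has a hemisystem. If $U=0$, then $\cL$ is its affine part.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Equation \eqref{hemieq} with $Z=C$ gives property $5$ of Theorem \ref{theodef}. Comparing \eqref{clique} and \eqref{hemieq}, we find by downward induction that $f_Y(A)=(-q)^{\dim Y-k}\varepsilon_Y(A|_Y)$. In particular $r_P>r_0$ for every point $P$, so all points are in the support.

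2. Every ratio in Lemma \ref{ratio} is at least $1/q$. Hence $r_W=q^{\dim W-n}$ for all $W\supseteq U$. Let $C$ be a complement of $U$. For a form $B$ on a subspace $Y$ of $C$, choose $A\in\cH$ with $AU=0$ and $A|_Y=B$, and put
\[
\varepsilon_Y(B)=(-q)^{k-\dim Y}f_{U+Y}(A).
\]
This is well defined, as $B$ determines $A|_{U+Y}$, and it equals $\pm1$ by Lemma \ref{twovalued}. Now \eqref{hemieq} follows from \eqref{clique}, applied to $U+Y\subset U+Z$ with $\varphi$ extended by zero on $U$. If $U=0$, then $\varepsilon_C=f$.
\end{proof}

\section{Classification results}\label{sec4}
We keep Notation \ref{notf}. By Lemma \ref{lift} we may replace $V$ by the core whenever this is convenient. We start with the parameter.

\begin{theorem}\label{param}
A Cameron-Liebler set in $\Her(n,q)$ with core dimension $d\geq2$ satisfies
\[
\left|\frac{2x}{q}-1\right|<3^{-\lfloor d/2\rfloor}.
\]
In particular, every Cameron-Liebler set with $x\leq q/3$ or $x\geq2q/3$ is trivial.
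\end{theorem}
\begin{proof}
Choose independent points $P_1,\dots,P_d$ in the support and put $U_j=P_1+\dots+P_j$, with $U_0=0$. The subspaces $U_j+P_{j+1}$ and $U_j+P_{j+2}$ show that Lemma \ref{gap} applies to $U_j\subset U_{j+2}$. So
\begin{equation}\label{chain}
r_{U_j}<\tfrac13\,r_{U_{j+2}}\qquad\text{for }0\leq j\leq d-2.
\end{equation}
Taking $j=0,2,4,\dots$ gives $|\mu|<3^{-\lfloor d/2\rfloor}$.
\end{proof}

We continue with the fields of even order.

\begin{theorem}\label{even}
Let $\cL$ be a Cameron-Liebler set in $\Her(n,q)$, $q$ even. Then $d<1+2\log_3q$. If $q=2$, then $\cL$ is trivial. If $q=4$, then $\cL$ is trivial or as in Example \ref{exeven}.
\end{theorem}
\begin{proof}
We may assume that $V=D$ and $d\geq2$. Let $P=P_1$ be as in the previous proof. A hyperplane $H$ through $P$ has $r_H\geq r_P>0$, so $r_H\geq2/q$ by Lemma \ref{ratio}. Now Lemma \ref{smallhyp} gives $r_P^2>3/q^2$. On the other hand, \eqref{chain} with $j=1,3,\dots$ gives $r_P\leq3^{-\lfloor(d-1)/2\rfloor}$. Hence
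\begin{equation}\label{evenbound}
3^{d-1}\leq3\cdot9^{\lfloor(d-1)/2\rfloor}<q^2,
\end{equation}
which proves the bound.

Every point $P$ of the support has $0<r_P<1$. For $q=2$ this contradicts Lemma \ref{ratio}, since all ratios are then $0$ or $1$.

Let $q=4$. Then $d=2$ by \eqref{evenbound}. Lemma \ref{ratio} shows that $r_P=\frac12$ for all points $P$ of the support $S$, and then that $|\mu|\in\{0,\frac14\}$. By \eqref{pencil} we have $|S|(\frac14-\mu^2)=1-\mu^2$. If $|\mu|=\frac14$, then $|S|=5$ and $\sum_{P\in S}f_P=f+4\mu$. This is impossible, since the left hand side is an odd multiple of $\frac12$ and the right hand side is an integer. So $\mu=0$, $|S|=4$ and $g_P=\pm\frac12$ for $P\in S$.

The six functions $\F_4\to\{\pm1\}$ with mean $0$ are the functions $t\mapsto\pm\psi(\lambda t)$, $\lambda\neq0$. Hence $f(A)=\frac12\sum_{i=1}^4\varepsilon_i\psi(A[v_i])$ for suitable vectors $v_i$ spanning the points of $S$. A sum of four signs equals $\pm2$ only if their product is $-1$. As this holds for all $A$, we find $\sum_iv_iv_i^*=0$ and $\prod_i\varepsilon_i=-1$.
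\end{proof}

For odd $q$ the ratio $1/q$ is possible, and we have to bound the number of consecutive steps with this ratio. We use a $p$-adic argument. The types below are those of Bardoe and Sin \cite{BS}, and the use of Jacobi sums for the $p$-adic study of point-subspace incidence follows Chandler, Sin and Xiang \cite{CSX}.

\begin{notation}
Let $K$ be the extension of $\F_{q^2}$ of degree $p+2$. Put $\ell=2e(p+2)$ and $\kappa=|K^*|=p^\ell-1$. Let $R$ be the unramified extension of the ring of $p$-adic integers with residue field $K$. Let $\nu$ be the valuation with $\nu(p)=1$, and let $\omega:K^*\to R^*$ be the Teichm\"uller character. For $0<a<\kappa$ we write $a=\sum_{i=0}^{\ell-1}a_ip^i$ in base $p$, reading the indices modulo $\ell$, and we put $\sigma(a)=\sum_ia_i$.
\end{notation}

\begin{theorem}[{Stickelberger, see \cite[Chapter 11]{BEW}}]\label{stick}
If $0<a,b,c<\kappa$ and $a+b\equiv c\pmod\kappa$, then the Jacobi sum
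\[
J(a,b)=\sum_{z\in K\setminus\{0,1\}}\omega^{-a}(1-z)\,\omega^{-b}(z)
\]
has valuation $(\sigma(a)+\sigma(b)-\sigma(c))/(p-1)$.
\end{theorem}

Let $0<a<\kappa$ be a multiple of $q^2-1=p^{2e}-1$. For $j\in\Z/2e\Z$, let $\lambda_j$ be the sum of the $p+2$ digits $a_i$ with $i\equiv j\pmod{2e}$. The \emph{type} of $a$ is the sequence
\[
s_j=\frac1{q^2-1}\sum_{i=0}^{2e-1}\lambda_{j+i}\,p^i,\qquad j\in\Z/2e\Z.
\]
The sum is congruent to $p^{-j}a$ modulo $q^2-1$, so the $s_j$ are integers. From the definition we see that
\begin{equation}\label{type}
1\leq s_j\leq p+1,\qquad\lambda_j=ps_{j+1}-s_j,
\end{equation}
and that $\kappa-a$ has type $(p+2-s_j)_j$.

\begin{lemma}\label{carry}
Suppose that exactly $k$ entries of the type of $a$ are equal to $1$, with $k<2e$. Then there are integers $0<b,c<\kappa$ such that $q^2-1$ divides $b$, $b+c\equiv a\pmod\kappa$ and $\sigma(b)+\sigma(c)=\sigma(a)+(p-1)k$.
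\end{lemma}
\begin{proof}
We first choose the carries. Let $j-m+1,\dots,j$ be a maximal cyclic run of indices where the type equals $1$. Then $s_{j+1}\geq2$, so $\lambda_j>0$ by \eqref{type}. Choose a position $i\equiv j\pmod{2e}$ with $a_i\geq1$, and mark the block of positions $i-m+1,\dots,i$. The digit preceding this block satisfies
\[
a_{i-m}\leq\lambda_{j-m}=p-s_{j-m}\leq p-2.
\]
Do this for every run. Put $\gamma_i=1$ if $i$ is marked and $\gamma_i=0$ otherwise. The class $j$ modulo $2e$ then contains one marked position if $s_j=1$, and none otherwise.

Put $\delta_i=a_i+p\gamma_{i+1}-\gamma_i$. By the choice of the blocks, we have $0\leq\delta_i\leq p-1$ if $\gamma_{i+1}=0$, and $p-1\leq\delta_i\leq2p-2$ if $\gamma_{i+1}=1$. With $s'_j=\max(s_j,2)$, the sum of the $\delta_i$ over the class $j$ equals
\[
ps'_{j+1}-s'_j\geq2p-(p+1)=p-1.
\]

Now we define digits $b_i$, class by class. If the class contains a position $i$ with $\gamma_{i+1}=1$, then this position is unique. We put $b_i=p-1$ there and $0$ in the rest of the class. In any other class we choose $0\leq b_i\leq\delta_i$ with sum $p-1$. In both cases $c_i=\delta_i-b_i$ lies between $0$ and $p-1$.

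Let $b=\sum b_ip^i$ and $c=\sum c_ip^i$. Then $b+c=a+\gamma_0\kappa$, and the digit sums of $b$ and $c$ add up to $\sigma(a)+(p-1)k$. All class sums of $b$ equal $p-1$, so $q^2-1$ divides $b$. Finally, the digit sums are $2e(p-1)$ and $(p-1)\sum_j(s'_j-1)$. Both are positive and smaller than $\ell(p-1)$, so $0<b,c<\kappa$.
\end{proof}

\begin{lemma}\label{squares}
Let $g$ be an $R$-valued function on the points of a $(p+2)$-dimensional space over $\F_{q^2}$. If the sum of $g$ over every line is divisible by $q$, then $\sum_Pg(P)^2$ is divisible by $p$.
\end{lemma}
\begin{proof}
We identify the space with $K$. The points form the cyclic group $K^*/\F_{q^2}^*$, of order $N\equiv1\pmod p$. So we can write $g=\sum_a\hat g_a\omega^{-a}$ with $\hat g_a\in R$, where $a$ runs over the multiples of $q^2-1$ modulo $\kappa$. Call $a$ \emph{good} if all line sums of $\omega^{-a}$ are divisible by $q$. Note that $0$ is not good. We have
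\[
\hat g_a\,\omega^{-a}(z)=\frac1N\sum_{y\in K^*/\F_{q^2}^*}\omega^a(y)\,g(yz),
\]
and multiplication by $y$ permutes the lines. Hence $a$ is good if $\hat g_a$ is a unit. Suppose that $\sum_Pg(P)^2=N\sum_a\hat g_a\hat g_{-a}$ is a unit. Then there is an $a$ with $0<a<\kappa$ such that both $a$ and $\kappa-a$ are good.

Let $k$ be the number of entries $1$ in the type $(s_j)$ of $a$. We claim that $k\geq e$. We may assume that $k<2e$, and we take $b$ and $c$ as in Lemma \ref{carry}. Put $\eta=\omega^{-(\kappa-a)}$ and $\eta(0)=0$. For all $z\in K^*$ we have
\[
\sum_{\lambda\in\F_{q^2}^*}\eta(1-\lambda z)\equiv-1-\eta(z)\pmod q.
\]
Indeed, for $z\notin\F_{q^2}$ this says that the sum of $\eta$ over the line $\langle1,z\rangle$ is divisible by $q$. For $z\in\F_{q^2}^*$ the two sides are $q^2-2$ and $-2$. Grouping the terms of the Jacobi sum by points, we find
\[
J(\kappa-a,b)\equiv-\sum_{z\in K^*/\F_{q^2}^*}\left(\omega^{-b}(z)+\omega^{c}(z)\right)=0\pmod q,
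\]
since both characters are non-trivial. As $(\kappa-a)+b\equiv\kappa-c\pmod\kappa$, Theorem \ref{stick} shows that this Jacobi sum has valuation
\[
\frac{\sigma(\kappa-a)+\sigma(b)-\sigma(\kappa-c)}{p-1}=\frac{\sigma(b)+\sigma(c)-\sigma(a)}{p-1}=k.
\]
This proves the claim.

Interchanging $a$ and $\kappa-a$, we see that also at least $e$ of the $s_j$ are equal to $p+1$. There are only $2e$ entries, so there is a $j$ with $s_j=p+1$ and $s_{j+1}=1$. Then $\lambda_j=-1$ by \eqref{type}, a contradiction.
\end{proof}

\begin{lemma}\label{pbound}
Let $\cL$ be a Cameron-Liebler set in $\Her(n,q)$, $q$ odd. If $\nu(r_P/r_0)=e$ for all points $P$ and $\nu(r_W/r_0)=2e$ for all lines $W$, then $n\leq p+1$.
\end{lemma}
\begin{proof}
Suppose that $U$ is a subspace of dimension $p+2$, and let $N$ be its number of points. Fix $A\in\cH$ and put $g(P)=f_P(A)/(q\mu)$ for the points $P$ of $U$. By Lemma \ref{twovalued}, these are rational numbers of valuation $0$. By \eqref{pencil}, the sum of $g$ over a line $W$ equals
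\[
\frac{f_W(A)}{q\mu}+q,
\]
which is divisible by $q$. Again by \eqref{pencil},
\[
\sum_{P\subseteq U}g(P)^2=\frac{r_U^2}{q^2\mu^2}+\frac{N-1}{q^2}.
\]
The ratios in Lemma \ref{ratio} have valuation at most $0$, so $\nu(r_U)\geq\nu(r_W)$ for a line $W\subset U$. Hence the first term is divisible by $p$. The second term is $1$ modulo $p$. This contradicts Lemma \ref{squares}.
\end{proof}

For odd $q$, let $h(q)$ be the largest $k$ for which $H(2k-1,q^2)$ has a hemisystem. By \cite{CP} and by Lemmas \ref{hemi}(1) and \ref{pbound}, this number exists and
\begin{equation}\label{hbound}
2\leq h(q)\leq p+1.
\end{equation}

\begin{theorem}\label{prime}
Let $\cL$ be a Cameron-Liebler set in $\Her(n,p)$, $p$ an odd prime. Then the support consists of all points of the core, and $d\leq\min\{p+1,h(p)+2\}$. If $p=3$, then $\cL$ is trivial or a lift of the affine part of a hemisystem of $H(3,9)$.
\end{theorem}
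\begin{proof}
We may assume that $V=D$ and $d\geq2$. Here a ratio in Lemma \ref{ratio} that differs from $1$ has valuation $-1$ and is at most $(p-2)/p$.

Let $W$ be a line that meets the support in a set $S$ of at least two points. For $P\in S$ we have $r_0<r_P<r_W$, so $\nu(r_P/r_0)=1$ and $\nu(r_W/r_0)=2$. By \eqref{pencil},
\[
|S|-1=\sum_{P\in S}(r_P/r_0)^2-(r_W/r_0)^2\equiv0\pmod{p^2}.
\]
So $S$ contains all $p^2+1$ points of $W$. As the support spans $V$, it contains all points. Hence no ratio equals $1$, and Lemma \ref{pbound} gives $d\leq p+1$.

Now let $W$ be a subspace of dimension at least $3$, and let $U$ have codimension $3$ in $W$. The second sum in \eqref{pencil} has more than $p^4$ terms, each larger than $\frac4pr_U^2$. So $r_W^2>4p^3r_U^2$. By Lemma \ref{smallhyp}, $W$ has a hyperplane $H$ with
\[
r_H^2<\left(\frac1{4p^3}+\frac1{p^2}\right)r_W^2<\frac9{p^2}\,r_W^2,
\]
and then $r_H=r_W/p$ by Lemma \ref{ratio}. Starting from $V$ and repeating this, we reach a line $L$ with $r_L=p^{-(d-2)}$. By Lemma \ref{hemi}(2) we have $d-2\leq h(p)$.

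If $p=3$, then all ratios equal $1/3$. By Lemma \ref{hemi}(2), $\cL$ is the affine part of a hemisystem of $H(2d-1,9)$. If $d\geq3$, then restricting \eqref{hemieq} to the subspaces of a $3$-dimensional space gives a hemisystem of $H(5,9)$. There is no such hemisystem, by the computer result in \cite[Sections 1 and 4]{BLL}, announced earlier by De Bruyn and Vanhove.
\end{proof}

Recall that the hemisystem of $H(3,9)$ is unique up to equivalence \cite{Segre}. We can now prove the main result.

\begin{theorem}\label{main}
For every $n$, every Cameron-Liebler set in $\Her(n,q)$ is the lift of a Cameron-Liebler set of Hermitian forms on a subspace of dimension $d$, where
\[
d<\begin{cases}1+2\log_3q&\text{if $q$ is even},\\ 2(h(q)+1)\log_3q\leq2(p+2)\log_3q&\text{if $q$ is odd}.\end{cases}
\]
\end{theorem}
\begin{proof}
By Lemma \ref{lift} and Theorem \ref{even}, we may assume that $q$ is odd and that the core dimension $d$ is at least $2$. Let $k\geq0$ be the largest integer for which there is a subspace $U$ of codimension $k$ with $r_U=q^{-k}$. Then $k\leq h(q)$ by Lemma \ref{hemi}(2).

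We claim that $\mu^2\geq8q^{-2k-2}$. This is clear if $U=0$. Otherwise, by the maximality of $k$ and Lemma \ref{ratio}, every hyperplane $H$ of $U$ has $r_H\geq3r_U/q$. Lemma \ref{smallhyp}, applied to $0\subset U$, gives $9r_U^2/q^2\leq\mu^2+r_U^2/q^2$, which proves the claim.

On the other hand, $\mu^2<3^{1-d}$ by Theorem \ref{param}. Hence $3^d<8\cdot3^{d-1}<q^{2h(q)+2}$, and \eqref{hbound} completes the proof.
\end{proof}

The corresponding result for quadratic forms is a special case.

\begin{corollary}
Let $\mathcal Q$ be a set of quadratic forms on $\F_q^n$ whose characteristic vector is a linear combination of those of the sets $\{F\mid F(v)=t\}$. Then membership of $\mathcal Q$ is decided by the restriction to one subspace, whose dimension $d$ satisfies the bound of Theorem \ref{main}. If $q$ is prime, then $\mathcal Q=\{F\mid F(v)\in T\}$ for some vector $v$ and some $T\subseteq\F_q$.
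\end{corollary}
\begin{proof}
Every quadratic form on $\F_q^n$ is of the form $v\mapsto A[v]$ with $A\in\cH$. The preimage of $\mathcal Q$ in $\cH$ is a Cameron-Liebler set, and each point of its support is spanned by a vector of $\F_q^n$. These vectors span a $d$-dimensional subspace of $\F_q^n$, and $f$ only depends on the values of the quadratic form on this subspace. If $q$ is prime and $d\geq2$, then $q$ is odd by Theorem \ref{even}, and the support contains all points of a line by Theorem \ref{prime}. This is impossible, since at most $q+1$ points of a line are spanned by vectors of $\F_q^n$.
\end{proof}

\begin{remark}
Core dimension $2$ occurs for every $q\geq3$, by Example \ref{exeven} and by Lemma \ref{hemi}(1) together with \cite{CP}. We know no example with $d\geq3$, and we do not claim that the bounds in Theorem \ref{main} are sharp. A conjecture of Bamberg, Lansdown and Lee \cite{BLL} implies that $h(q)=2$. With this value, our theorems give $d<6\log_3q$ for all odd $q$, and $d\leq4$ for all primes.
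\end{remark}

\end{document}
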